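\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{A short proof of an observation about submatrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random submatrix, empirical spectral distribution, concentration of measure, interlacing}
\subjclass[2020]{60E15, 60B20}
\begin{abstract}
Chatterjee and Ledoux proved that for large $k$, a random $k\times k$ principal submatrix of any Hermitian matrix has a nearly deterministic distribution of eigenvalues, and similarly for the singular values of $k$ random rows. We prove their theorem from first principles, with one induction and one union bound. The argument lowers their bound on the expected Kolmogorov distance to order $\sqrt{(\log k)/k}$. A separate example shows that this order is optimal, which disproves a conjecture of theirs.
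\end{abstract}
\maketitle

Write $[n]=\{1,\ldots,n\}$. If $M$ is an $n\times n$ matrix and $S\subseteq[n]$, let $M_S$ be the principal submatrix whose rows and columns are indexed by $S$. To a Hermitian $k\times k$ matrix $A$ we attach its spectral distribution function
\[
F_A(x):=\frac1k\,\#\{\text{eigenvalues of $A$ in $(-\infty,x]$}\},
\]
where eigenvalues are counted with multiplicity.

The theorem below says that when $|S|$ is large, $F_{M_S}$ hardly varies over typical choices of $S$. Inequality \eqref{cl1} and the outer inequality in \eqref{cl2}, for eigenvalues and for singular values, make up the main result of Chatterjee and Ledoux \cite{cl}.

\begin{thm}\label{main}
Let $M$ be a Hermitian $n\times n$ matrix, let $1\le k\le n$, and let $S$ be a uniformly random $k$-element subset of $[n]$. Put $A=M_S$ and $F(x)=\ee F_A(x)$. Then for all $t\ge0$,
\begin{equation}\label{tail}
\pp(\|F_A-F\|_\infty\ge t)\le 2k\,e^{-kt^2/2}.
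\end{equation}
In particular, for all $r\ge0$,
\begin{equation}\label{cl1}
\pp(\|F_A-F\|_\infty\ge k^{-1/2}+r)\le 12\sqrt k\,e^{-r\sqrt{k/8}},
\end{equation}
and
\begin{equation}\label{cl2}
\ee\|F_A-F\|_\infty\le\frac{2+\sqrt{3\log k}}{\sqrt k}\le\frac{13+\sqrt8\log k}{\sqrt k}.
\end{equation}
These bounds remain true when $M$ is any $n\times n$ matrix, $A$ is the $k\times n$ matrix of its rows indexed by $S$, and $F_A$ is the distribution function of the $k$ singular values of $A$.
\end{thm}

\noindent{\it Remarks.} (i) The proof in \cite{cl} treats a fixed $x$ by quoting four results: the spectral gap of the random transpositions walk \cite{ds}, a concentration theorem for reversible Markov chains \cite{ledoux}, and two rank inequalities \cite{bai}. It then reaches the supremum over $x$ through a grid of quantiles of $F$, which requires a second tail bound for left limits, an estimate between grid points, and a choice of mesh. We use neither the four results nor the grid.

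(ii) Other treatments of a fixed $x$ have been available. It is suggested in \cite{cl} that an inequality of Bobkov \cite{bobkov} should give $\sqrt{\log k}$ in place of $\log k$. For matrices with independent rows, Guntuboyina and Leeb \cite{gl} and Bordenave, Caputo and Chafa\"\i{} \cite{bcc} combine interlacing with bounded differences, and our first step follows their idea. Lemma \ref{slice} is also known; see \cite[Theorem 5]{cmpr} for a version with better constants. Our proof of it is the martingale argument of Azuma \cite{azuma} and Maurey \cite{maurey}, condensed into an induction.

(iii) None of these substitutions removes the grid. To remove it, we take the union bound over the \emph{values} $j/k$ of $F_A$ rather than over points $x$. For each value the bad events are nested, so a single one of them contains the rest, and nothing has to be approximated. This is akin to the classical formula for the Kolmogorov--Smirnov statistic in terms of order statistics. Singular values need no second argument either: that case is the Hermitian case for $MM^*$.

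(iv) Meckes and Meckes \cite{mm} prove an analogue of Theorem \ref{main} in Wasserstein distance for compressions to uniformly random subspaces, using concentration on the Grassmannian and Dudley's entropy bound.
\vskip.1in

{\it An extremal example.} Chatterjee and Ledoux \cite[Remark (ii)]{cl} conjectured that $\ee\|F_A-F\|_\infty\le Ck^{-1/2}$ for a universal constant $C$. In fact the union bound already gives the right order. We know of no earlier counterexample.

\begin{thm}\label{sharp}
There is a constant $c>0$ such that for every sufficiently large $k$, some real symmetric matrix $M$ of order $2k$ has
\[
\ee\|F_A-F\|_\infty\ge c\sqrt{\frac{\log k}{k}}.
\]
The same lower bound holds in the singular value case, for some real matrix of order $2k$.
\end{thm}
\noindent The example plays no part in the proof of Theorem \ref{main}, and is given at the end.
\vskip.1in

{\it Random subsets.} Theorem \ref{main} needs one lemma. Call two $k$-element sets \emph{adjacent} if they share $k-1$ elements.

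\begin{lem}\label{slice}
Let $S$ be a uniformly random $k$-element subset of a finite set $X$, and let $f$ be a real function on such subsets whose values at adjacent sets differ by at most $1$. Then for all $t\ge0$,
\[
\pp(f(S)-\ee f(S)\ge kt)\le e^{-kt^2/2}.
\]
\end{lem}

\begin{proof}
By Markov's inequality it is enough to show that $\ee e^{t(f(S)-\ee f(S))}\le e^{kt^2/2}$. We use induction on $k$, the case $k=0$ being trivial. Draw $S$ by choosing a uniform element $I$ of $X$ and then a uniform $(k-1)$-element subset of $X\setminus\{I\}$. Put $g(a)=\ee(f(S)\mid I=a)$.

Interchanging $a$ and $b$ maps the sets containing $a$ bijectively to the sets containing $b$, and takes each set to itself or to an adjacent set. So $|g(a)-g(b)|\le1$, and the centered variable $D=g(I)-\ee f(S)$ lies in $[-1,1]$. By convexity $e^{tD}\le\cosh t+D\sinh t$, whence $\ee e^{tD}\le\cosh t\le e^{t^2/2}$. The induction hypothesis, applied given $I$ to $T\mapsto f(T\cup\{I\})$, now yields
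\[
\ee e^{t(f(S)-\ee f(S))}=\ee\bigl[e^{tD}\,\ee\bigl(e^{t(f(S)-g(I))}\mid I\bigr)\bigr]\le e^{t^2/2}\,e^{(k-1)t^2/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $x$, and for $T\subseteq[n]$ let $N(T)$ be the number of eigenvalues of $M_T$ in $(-\infty,x]$. By the spectral theorem, $N(T)$ is the largest dimension of a space of vectors $z$ supported in $T$ on which $z^*Mz\le x\,z^*z$. Deleting an index $i$ from $T$ imposes the single linear condition $z_i=0$, so it lowers $N$ by $0$ or $1$. Comparing two adjacent sets with their intersection, we see that Lemma \ref{slice} applies to $N$ and $-N$. Since $N(S)=kF_A(x)$,
\begin{equation}\label{point}
\pp(F_A(x)\ge F(x)+t)\le e^{-kt^2/2},\quad \pp(F_A(x)\le F(x)-t)\le e^{-kt^2/2}.
\end{equation}

To prove \eqref{tail} we may assume $t>0$. Consider the $2k$ events
\begin{align*}
U_j&=\bigcup_{x:\,F(x)+t\le j/k}\{F_A(x)\ge j/k\}\qquad(0<j\le k),\\
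V_j&=\bigcup_{x:\,F(x)-t\ge j/k}\{F_A(x)\le j/k\}\qquad(0\le j<k).
\end{align*}
The step function $|F_A-F|$ attains its supremum at some $x$. If this supremum is at least $t$, then $U_j$ or $V_j$ occurs with $j=kF_A(x)$. On the other hand, $F_A$ is monotone, so the events within each union are nested. As the sample space is finite, each union is empty or equal to one of its terms, and by \eqref{point} that term has probability at most $e^{-kt^2/2}$. This proves \eqref{tail}.

If $t=k^{-1/2}+r$, then $kt^2=(1+r\sqrt k)^2\ge4r\sqrt k$. A probability is at most its square root, so \eqref{tail} bounds the left side of \eqref{cl1} by $\sqrt{2k}\,e^{-r\sqrt k}$, which gives \eqref{cl1}. Since $\|F_A-F\|_\infty\le1$, its expectation is at most $t+2ke^{-kt^2/2}$, and $t=\sqrt{(3\log k)/k}$ gives the first inequality in \eqref{cl2}. The second follows from $\sqrt y\le1+y/4$.

Finally, if $A$ consists of the rows of an arbitrary $M$ indexed by $S$, then $AA^*=(MM^*)_S$. The singular values of $A$ are the square roots of the eigenvalues of this matrix, and the change of variable $x\mapsto x^2$ on $[0,\infty)$ preserves the supremum norm. So the last assertion is the Hermitian case applied to $MM^*$.
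\end{proof}
\vskip.1in

{\it Construction of the example.} We take about $\log k$ diagonal blocks. In each block, the number of singular values above a given threshold will either be deterministic or follow the number of rows sampled, and we can prescribe which, threshold by threshold. One of the thresholds then picks out exactly the blocks that happen to be oversampled. The device is the familiar fact that the singular values of a strongly graded matrix are governed by its row and column scalings.

\begin{proof}[Proof of Theorem \ref{sharp}]
By passing to $MM^*$ as above, it suffices to treat singular values. Let $q$ be the largest integer with $2q\,2^{8q}\le k$, and put $L=2^q$. Then $k\asymp qL^8$ and $q\asymp\log k$. List the subsets of $[q]$ as $J_1,\ldots,J_L$, and set
\[
w_\ell=L^8+\ell L^5\le 2L^8\qquad(0\le\ell\le L+1).
\]
Let $M$ be block diagonal, with $q$ blocks of order $2w_{L+1}$ followed by a zero block that brings the order to $2k$. Block $b\in[q]$ has entries $\ep^{u_i+v_j}/(i+j)$, where $\ep\in(0,1)$ is chosen below and
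\[
u_i=\#\{\ell\in[L]: b\in J_\ell,\ 2w_\ell<i\},\quad
v_j=\#\{\ell\in[L]: b\notin J_\ell,\ w_\ell<j\}.
\]

Suppose that $S$ selects rows $s_1<\cdots<s_a$ of block $b$, numbered within the block, and let $\sigma_1\ge\cdots\ge\sigma_a$ be the singular values of these rows. By the Cauchy--Binet formula, the sum of the squares of their $j\times j$ minors is the $j$th elementary symmetric function of $\sigma_1^2,\ldots,\sigma_a^2$, which is within a factor $\binom aj$ of $(\sigma_1\cdots\sigma_j)^2$. Each minor is a power of $\ep$ times a nonzero Cauchy determinant. Since $u$ and $v$ are nondecreasing, the least exponent is $\sum_{i\le j}(u_{s_i}+v_i)$. Taking successive quotients gives $\sigma_j\asymp\ep^{u_{s_j}+v_j}$ as $\ep\to0$ with $k$ fixed. We may therefore fix $\ep$ so small that for all of the finitely many $S$, $b$, $j$ and $\ell\in[L]$,
\begin{equation}\label{graded}
\sigma_j>\ep^{\ell-1/2}\quad\text{if and only if}\quad u_{s_j}+v_j<\ell.
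\end{equation}

For $0\le\ell\le L+1$ put $Y_{b,\ell}=\#\{i:s_i\le2w_\ell\}-w_\ell$, so that $a=w_{L+1}+Y_{b,L+1}$. Call $S$ \emph{good} if
\[
|Y_{b,\ell}|\le L^5/2\quad\text{and}\quad|Y_{b,\ell}-Y_{b,0}|\le L^4\quad\text{for all $b$ and $\ell$}.
\]
For fixed $T\subseteq[2k]$, the hypergeometric variable $|S\cap T|$ has mean $|T|/2$ and variance $\frac{|T|}4\cdot\frac{2k-|T|}{2k-1}$. Thus $Y_{b,\ell}$ and $Y_{b,\ell}-Y_{b,0}$ are centered, with variances at most $L^8$ and $L^6$. By Chebyshev's inequality, $S$ fails to be good with probability at most $5q(L+2)/L^2$, which tends to $0$ as $k\to\infty$.

In block $b$, let $m_\ell=w_\ell+Y_{b,\ell}$ if $b\in J_\ell$, and $m_\ell=w_\ell$ otherwise. Since $s_j>2w_\ell$ exactly when $j>w_\ell+Y_{b,\ell}$, we have
\[
u_{s_j}+v_j=\#\{\ell\in[L]:m_\ell<j\}.
\]
If $S$ is good, then $0\le m_1\le\cdots\le m_L\le a$, so the condition in \eqref{graded} is equivalent to $j\le m_\ell$. Summing over the blocks, we obtain for good $S$
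\begin{equation}\label{count}
k\bigl(1-F_A(\ep^{\ell-1/2})\bigr)=qw_\ell+\sum_{b\in J_\ell}Y_{b,\ell}\qquad(\ell\in[L]).
\end{equation}

Let $A'$ consist of the other $k$ rows of $M$; it has the same law as $A$. Complementing $S$ changes the sign of every $Y_{b,\ell}$ and so preserves goodness. Apply \eqref{count} to $A$ and $A'$, with the $\ell$ for which $J_\ell$ equals $J:=\{b:Y_{b,0}\ge2L^4\}$. For good $S$ this gives $k\|F_A-F_{A'}\|_\infty\ge2L^4|J|$. Hence
\[
k\,\ee\|F_A-F\|_\infty\ge\frac k2\,\ee\|F_A-F_{A'}\|_\infty\ge qL^4\bigl(\pp(Y_{1,0}\ge2L^4)-o(1)\bigr).
\]
The variance of $Y_{1,0}$ is asymptotic to $L^8/2$, and a standardized hypergeometric variable converges in law to a standard normal when its variance before standardization tends to infinity \cite{hajek}. So $\pp(Y_{1,0}\ge2L^4)$ has a positive limit. As $qL^4\asymp\sqrt{k\log k}$, the theorem follows.
\end{proof}

\end{document}
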